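# A short proof of Carleson-sparse domination by lifting mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rosén's pointwise Carleson-sparse domination theorem for singular integrals from the half-space to its boundary. The key weak $L^1$ estimate comes from one change of variables: all mass is lifted vertically by half the distance to the set where the Carleson functional is small. This replaces a Calderón–Zygmund decomposition, a good-$\lambda$ inequality and two tent space theorems. It also shows that the kernel needs no regularity in the horizontal half-space variable. Rosén's two sharp weighted estimates follow quickly.

## 1. The theorem, previous work, and what is new

Let $H=(0,\infty)\times\mathbb R^n$, with points $X=(t,x)$, and identify $y\in\mathbb R^n$ with $(0,y)$. For a cube $Q\subset\mathbb R^n$ of side $\ell(Q)$, let $cQ$ be the concentric cube of side $c\ell(Q)$, and let $\widehat Q=(0,\ell(Q))\times Q$. The Carleson functional is
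$$
Cf(z)=\sup_{Q\ni z}\frac1{|Q|}\int_{\widehat Q}|f|,
$$
where the supremum is over all cubes containing $z$.

As in [R], we fix a dyadic system $\mathcal D$ in which any two cubes have a common ancestor. A family of cubes is *$\eta$-sparse* if its members $Q$ contain pairwise disjoint sets $E_Q$ with $|E_Q|\ge\eta|Q|$.

Let $k$ be a locally bounded Borel function on $H\times\mathbb R^n$. Let $L^1_c$ denote the integrable functions with compact support in the open half-space $H$. For $f\in L^1_c$ put
$$
Sf(y)=\int_H k(X;y)f(X)\,dX .
$$
We assume that, for some $A<\infty$ and $\delta>0$,
$$
\|Sf\|_2\le A\|Cf\|_2\qquad(f\in L^1_c), \tag{H1}
$$
$$
|k(X;y')-k(X;y)|\le A\frac{|y'-y|^\delta}{|X-y|^{n+\delta}}\qquad\big(|y'-y|\le\tfrac12|X-y|\big), \tag{H2}
$$
$$
\int_{|y-x|\ge2s}|k(t+s,x;y)-k(t,x;y)|\,dy\le A\qquad(s,t>0,\ x\in\mathbb R^n). \tag{H3}
$$
The operator $S$ then extends canonically to $L^1(H)$; see §2.1.

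**Theorem.** *Assume* (H1)–(H3) *and let $0<\eta<1$. For every $f\in L^1(H)$ with bounded support there is an $\eta$-sparse family $\mathcal D_f\subset\mathcal D$ such that*
$$
|Sf(y)|\lesssim\sum_{Q\in\mathcal D_f,\ Q\ni y}\frac1{|Q|}\int_{\widehat{3Q}}|f|\qquad\text{for a.e. }y\in\mathbb R^n .
$$
*The implicit constant depends only on $n,\delta,A,\eta$.*

This contains Rosén's main result [R, Theorem 4.1]. He assumes (H1), (H2) and
$$
|k(t+s,x+z;y)-k(t,x;y)|\lesssim\frac{|(s,z)|^\delta}{|X-y|^{n+\delta}}\qquad\big(|(s,z)|\le\tfrac12|X-y|\big). \tag{1}
$$
Such kernels are continuous, hence locally bounded. Taking $z=0$ in (1) bounds the integrand in (H3) by a multiple of $s^\delta|x-y|^{-n-\delta}$, so (H3) holds.

### Previous work

The only proof I know of in the literature is Rosén's. It has three stages:

1. a weak $L^1$ estimate for $S$;
2. a weak $L^1$ estimate for a grand maximal truncation of $S$;
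3. the stopping argument of Lerner [L], which builds on Lacey [La].

For operators on $\mathbb R^n$, Lerner and Ombrosi [LO] showed how to skip the second stage, and their argument adapts to the half-space. It takes a weak-type bound as input. Later general principles, such as those in [LLO] and [DP], also need such a bound, at least locally, to produce averages. So the simplest proof I can assemble from the literature is Rosén's first stage followed by [LO]. The first stage is the longest part of Rosén's proof, and it is the part that relies on tent space theory.

### What is new

The main new point is the proof of Lemma 1, which carries out the whole first stage with the map
$$
(t,x)\longmapsto\big(t+\tfrac12\operatorname{dist}(x,\{Cf\le\lambda\}),\ x\big).
$$

| Ingredient | [R] | [R] with [LO] | Here |
|---|---|---|---|
| Change of aperture for the area functional (quoted in [R]) | yes | yes | no |
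| Norm equivalence of area and Carleson functionals (quoted in [R]) | yes | yes | no |
| Whitney decomposition and good-$\lambda$ inequality | yes | yes | no |
| Calderón–Zygmund decomposition of $f$ | yes | yes | no |
| Grand maximal truncation, Cotlar and Kolmogorov inequalities | yes | no | no |
| A vertical change of variables | no | no | yes |
| Kernel tail estimate and one stopping time | yes | yes | yes |

The complete proof is Section 2. It quotes only the Hardy–Littlewood weak $(1,1)$ inequality and Lebesgue's density theorem.

Since mass moves only vertically, (H3) suffices in place of (1). This is strictly weaker: (H1)–(H3) survive multiplication of $k$ by any bounded Borel function of $x$, while (1) does not. In Section 3 we also recover Rosén's weighted estimates without his weighted Carleson duality or Buckley's theorem.

Several ideas are borrowed. Moving mass and paying for the move with kernel regularity is the principle behind the Calderón–Zygmund method and its variant in [NTV]. Using the distance to the good set goes back to Marcinkiewicz; see [St, Chapters I–II]. Lemma 2 is the standard tail estimate. The argument in §2.3 is that of [LO, Theorem 2.2], written as a telescoping sum and started from the partition used in [R].

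## 2. The proof

### 2.1. The weak $L^1$ estimate, by lifting

The function $Cf$ is at most the uncentred Hardy–Littlewood maximal function of $x\mapsto\int_0^\infty|f(t,x)|\,dt$. Hence
$$
|\{Cf>\lambda\}|\lesssim\|f\|_1/\lambda\qquad(f\in L^1(H),\ \lambda>0). \tag{2}
$$

**Lemma 1.** *For $f\in L^1_c$ and $\lambda>0$ we have $|\{|Sf|>\lambda\}|\lesssim\|f\|_1/\lambda$.*

*Proof.* The set $F=\{Cf\le\lambda\}$ is nonempty by (2). Put $d(x)=\frac12\operatorname{dist}(x,F)$ and define $g\in L^1_c$ by
$$
g(t,x)=f(t-d(x),x)\ \text{ if }t>d(x),\qquad g(t,x)=0\ \text{ otherwise}.
$$
For every cube $P$,
$$
\int_{\widehat P}|g|=\int_{\{(t,x)\in H:\ x\in P,\ t+d(x)<\ell(P)\}}|f|\ \le\ \int_{\widehat P}|f| .
$$
If the left side is nonzero, then $d(x)<\ell(P)$ for some $x\in P$. In that case $5P$ meets $F$, so the right side is at most $\lambda|5P|$. Therefore $Cg\le\min(Cf,5^n\lambda)$. By (H1) and (2),
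$$
\|Sg\|_2^2\lesssim\|Cg\|_2^2\le\int_0^{5^n\lambda}2s\,|\{Cf>s\}|\,ds\lesssim\lambda\|f\|_1 .
$$
Every $y\in F$ satisfies $|y-x|\ge2d(x)$ for all $x$. So (H3) gives
$$
\int_F|Sg-Sf|\le\int_H|f(t,x)|\int_F|k(t+d(x),x;y)-k(t,x;y)|\,dy\,dt\,dx\le A\|f\|_1 .
$$
By (2) and Chebyshev's inequality,
$$
|\{|Sf|>\lambda\}|\le|\mathbb R^n\setminus F|+\frac4{\lambda^2}\|Sg\|_2^2+\frac2\lambda\int_F|Sg-Sf|\lesssim\frac{\|f\|_1}\lambda .\qquad\square
$$

*The meaning of $Sf$ for $f\in L^1(H)$.* The integral defining $Sf$ need not converge absolutely near $t=0$. By Lemma 1 and density, $S$ has a unique linear extension to $L^1(H)$ that satisfies the same weak estimate, and we use this extension. If compact sets $K_j$ increase to $H$, then $S(1_{K_j}f)\to Sf$ in measure, and hence a.e. along a subsequence. In particular, $Sf$ equals the integral at almost every point where the integral converges absolutely.

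### 2.2. The kernel tail

**Lemma 2.** *Let $R$ be a cube and let $h\in L^1(H)$ vanish on $\widehat{3R}$. Then, for all $y,z\in R$ outside a null set,*
$$
|Sh(y)-Sh(z)|\lesssim Ch(z).
$$

*Proof.* Since $C(1_{K_j}h)\le Ch$, the approximation just described lets us assume $h\in L^1_c$.

If $j\ge1$ and $X\notin\widehat{3^jR}$, then $\operatorname{dist}(X,R)\ge3^{j-1}\ell(R)$. Cut the segment $[y,z]$ into $2n$ equal pieces, each of length at most $\ell(R)/2$, and apply (H2) to each piece. This gives
$$
|k(X;y)-k(X;z)|\lesssim 3^{-j\delta}\,|3^{j+1}R|^{-1}.
$$
Integrate against $|h|$ over $\widehat{3^{j+1}R}\setminus\widehat{3^jR}$ and sum over $j\ge1$. $\square$

### 2.3. Proof of the Theorem

For $Q\in\mathcal D$ put $f_Q=1_{\widehat{3Q}}f$ and $a_Q=\|f_Q\|_1/|Q|$. Let $\theta=2^{-n-1}$. By (2) and the weak estimate for $S$, there is $\Lambda=\Lambda(n,A,\eta)$ such that all the sets
$$
B_Q=\{y\in Q:\ |Sf_Q(y)|+Cf_Q(y)>\Lambda a_Q\}
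$$
satisfy $|B_Q|\le(1-\eta)\theta|Q|$.

The *successors* of $Q$ are the maximal dyadic cubes $R\subset Q$ with $|R\cap B_Q|>\theta|R|$. They are disjoint, and their total measure is at most $|B_Q|/\theta\le(1-\eta)|Q|$. By the density theorem they cover almost all of $B_Q$. Let $E_Q$ be $Q$ with its successors removed. Then
$$
|E_Q|\ge\eta|Q|,\qquad |Sf_Q|\le\Lambda a_Q\quad\text{a.e. on }E_Q. \tag{3}
$$

Let $R$ be a successor of $Q$. Its dyadic parent lies in $Q$, so maximality gives $|R\cap B_Q|\le2^n\theta|R|=|R|/2$. Also $|B_R|\le|R|/4$. Thus $R\setminus(B_Q\cup B_R)$ has positive measure. Apply Lemma 2 with $z$ in this set and $h=f_Q-f_R$, which vanishes on $\widehat{3R}$ and satisfies $|h|\le|f_Q|$. For a.e. $y\in R$ we get
$$
|Sf_Q(y)-Sf_R(y)|\lesssim|Sf_Q(z)|+|Sf_R(z)|+Cf_Q(z)\le\Lambda(a_Q+a_R). \tag{4}
$$

Choose $P\in\mathcal D$ with $f=0$ outside $\widehat P$. The *initial cubes* are $P$, its siblings, and the siblings of its ancestors. They partition $\mathbb R^n$. Each initial cube $Q$ satisfies $3Q\supset P$, and hence $f_Q=f$.

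Let $\mathcal D_f$ consist of the initial cubes, their successors, the successors of those, and so on. If two distinct cubes of $\mathcal D_f$ meet, one lies in a successor of the other. So the sets $E_Q$ are disjoint, and $\mathcal D_f$ is $\eta$-sparse.

Inside an initial cube $Q_0$, the $m$-th generation has measure at most $(1-\eta)^m|Q_0|$. Hence for a.e. $y$ there is a finite chain $Q_0\supset\dots\supset Q_m$, with $Q_0$ initial and each $Q_{i+1}$ a successor of $Q_i$, such that $y\in E_{Q_m}$. After discarding countably many null sets, (3) and (4) give
$$
|Sf(y)|=|Sf_{Q_0}(y)|\le\sum_{i<m}|Sf_{Q_i}(y)-Sf_{Q_{i+1}}(y)|+|Sf_{Q_m}(y)|\lesssim\sum_{i=0}^m a_{Q_i}.
$$
This proves the Theorem. $\blacksquare$

## 3. The sharp weighted estimates

We now deduce [R, Theorems 5.2 and 5.4], again under (H1)–(H3). Let $1<p<\infty$, $1/p+1/q=1$, $w\in A_p$ and $\nu=w^{-q/p}$. Put
$$
\gamma=\sup_Q\frac{w(Q)^{1/p}\nu(Q)^{1/q}}{|Q|},\qquad
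W=\gamma^{\max(p,q)}=[w]_{A_p}^{\max(1,q/p)}=[\nu]_{A_q}^{\max(1,p/q)} .
$$
Fix $\alpha>0$, let $\Gamma(z)=\{(t,x):|x-z|<\alpha t\}$, and define
$$
Nu(z)=\operatorname*{ess\,sup}_{\Gamma(z)}|u|,\qquad
S^*h(X)=\int_{\mathbb R^n} k(X;y)h(y)\,dy,\qquad
G_f(z)=\sup_{z\in P\in\mathcal D}\frac1{\nu(P)}\int_{\widehat P}|f| .
$$
In the notation of [R], $G_f=C^D_\nu(f\nu^{-1})$. Constants below do not depend on the weight.

**Corollary.** *Assume* (H1)–(H3).

(a) *If $f\in L^1(H)$ has bounded support, then $\|Sf\|_{L^p(w)}\lesssim W\|G_f\|_{L^p(\nu)}$.*

(b) *If $h$ is bounded with compact support, then $\|N(S^*h)\|_{L^q(\nu)}\lesssim W\|h\|_{L^q(\nu)}$. By density, $S^*$ extends to $L^q(\nu)$ with the same bound.*

For (b), Rosén states (H1) in its equivalent dual form $\|N(S^*h)\|_2\lesssim\|h\|_2$; the equivalence is [HR, Theorem 3.2].

Both parts reduce to the next lemma. Its proof is the classical weighted computation for sparse operators [CMP, M], in the form used in [L, §5] and [R].

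**Lemma 3.** *Let $f\in L^1(H)$ have bounded support. Suppose that $b\ge1$ and a function $\varphi\ge0$ on $\mathbb R^n$ satisfy*
$$
\int_{\widehat{3Q}}|f|\le\int_{bQ}\varphi\qquad(Q\in\mathcal D). \tag{5}
$$
*Then $\|Sf\|_{L^p(w)}\lesssim_b W\|\varphi\|_{L^p(w)}$.*

*Proof.* Let $M_\sigma$ be the centred maximal operator over cubes with respect to a weight $\sigma$. By the Besicovitch covering theorem, it is bounded on $L^r(\sigma)$ for $1<r<\infty$, with a bound depending only on $n$ and $r$.

Take $0\le h\in L^q(\nu)$, and put $\Phi=M_\nu(\varphi/\nu)$, $\Psi=M_w(h/w)$ and $Q'=3bQ$. For $z\in Q$, the cube with centre $z$ and side $2b\ell(Q)$ contains $bQ$ and lies in $Q'$. The Theorem with $\eta=\frac12$ and (5) therefore give
$$
\int|Sf|\,h\lesssim\sum_{Q\in\mathcal D_f}\frac1{|Q|}\int_{bQ}\varphi\int_Qh\le\sum_{Q\in\mathcal D_f}\frac{\nu(Q')w(Q')}{|Q|}\,\inf_Q\Phi\,\inf_Q\Psi .
$$
Let $\rho=(w(Q')/w(E_Q))^{1/p}\ge1$ and $\tau=(\nu(Q')/\nu(E_Q))^{1/q}\ge1$. Since $|Q'|\lesssim|E_Q|\le w(E_Q)^{1/p}\nu(E_Q)^{1/q}$, we have $\rho\tau\lesssim\gamma$. Using $1+\max(p/q,q/p)=\max(p,q)$, we obtain
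$$
\frac{\nu(Q')w(Q')}{|Q|}\lesssim\gamma\,\tau^{q/p}\rho^{p/q}\,\nu(E_Q)^{1/p}w(E_Q)^{1/q}\lesssim W\,\nu(E_Q)^{1/p}w(E_Q)^{1/q}.
$$
Hölder's inequality and the disjointness of the sets $E_Q$ now yield
$$
\int|Sf|\,h\lesssim W\|\Phi\|_{L^p(\nu)}\|\Psi\|_{L^q(w)}\lesssim W\|\varphi\|_{L^p(w)}\|h\|_{L^q(\nu)} .
$$
The lemma follows by duality. $\square$

*Proof of* (a). Take $\varphi=\nu G_f$. Then $\|\varphi\|_{L^p(w)}=\|G_f\|_{L^p(\nu)}$, and $\int_{\widehat P}|f|\le\int_P\varphi$ for every $P\in\mathcal D$. The dyadic cubes $P$ of side $4\ell(Q)$ that meet $3Q$ are disjoint and lie in $11Q$, and their boxes cover $\widehat{3Q}$. So (5) holds with $b=11$. $\square$

*Proof of* (b). Let $U_1,U_2,\dots$ list the closed balls in $H$ with rational centre and radius, and let $u_i$ be the mean of $S^*h$ over $U_i$. Put
$$
N_m(z)=\max\{|u_i|:\ i\le m,\ U_i\subset\Gamma(z)\},
$$
with $\max\emptyset=0$. By Lebesgue's differentiation theorem, $N_m\uparrow N(S^*h)$.

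Fix $m$. Let $Z_i$ be the set of $z$ for which $i$ is the least index with $U_i\subset\Gamma(z)$ that attains this maximum. The sets $Z_i$ are bounded, measurable and disjoint. Choose $|\varepsilon_i|=1$ with $\varepsilon_iu_i=|u_i|$. Given $0\le\varphi\in L^p(w)$, define
$$
f=\sum_{i\le m}\varepsilon_i\Big(\int_{Z_i}\varphi\Big)\frac{1_{U_i}}{|U_i|}\in L^1_c .
$$
If $U_i$ meets $\widehat{3Q}$, then $Z_i\subset(3+6\alpha)Q$. So (5) holds with $b=3+6\alpha$. By Fubini's theorem and Lemma 3,
$$
\int N_m\,\varphi=\int_H f\,S^*h=\int h\,Sf\lesssim W\|h\|_{L^q(\nu)}\|\varphi\|_{L^p(w)} .
$$
Take the supremum over $\varphi$ of norm one and let $m\to\infty$. $\square$
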